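\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\s}{\mathsf{S}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Temp}{\mathrm{Temp}}
\newcommand{\Glo}{\mathrm{Glo}}
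\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\PreAb}{\mathrm{PreAb}}
\newcommand{\Pregeo}{\mathrm{PreAb}^{\mathrm{geo}}}
\newcommand{\PreBT}{\mathrm{PreBT}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Site}{\mathrm{Big}}
\newcommand{\Stk}{\mathrm{Stk}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Flat}{\mathrm{FF}}
\newcommand{\HOM}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}

\numberwithin{equation}{section}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
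\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{A short comparison of tempered and\\ equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davies proved that Lurie's tempered cohomology and the equivariant elliptic cohomology of Gepner--Meier agree on orbispaces with finite isotropy, naturally in the base stack and in the preoriented abelian sheaf. We give a short proof of this theorem, in both its geometric and its algebraic form. The comparison is an explicit zigzag of three maps, defined for one $\Z$-module at a time, and these maps are equivalences by the Yoneda lemma and Pontryagin duality. Applying the zigzag to the sections of a sheaf gives the theorem together with its naturality.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Spectral algebraic geometry offers two recipes for turning a commutative group into an equivariant cohomology theory. Both prescribe the theory on classifying spaces of abelian groups and obtain all other values by Kan extension.

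The first is Lurie's \emph{tempered cohomology} \cite{ec3}. It starts from a preoriented $\PP$-divisible group $\G$ over an $\E_\infty$-ring. For a finite abelian group $H$, it assigns to $\B H$ the ring of functions on $\HOM(H^\vee,\G)$.

The second is the \emph{equivariant elliptic cohomology} of Gepner--Meier \cite{gm}. It starts from a preoriented abelian sheaf $\FF$ over a stack $\s$ and assigns to $\B H$ the sheaf $\HOM(H^\vee,\FF)$. In neither recipe do these values depend on the preorientation. Its role is to make them functorial in unpointed maps of classifying spaces and the homotopies between them, and a comparison has to respect this structure.

\subsection*{Comparison statements}

An abelian sheaf $\FF$ is \emph{geometric} if its torsion $\FF[\PP^\infty]$ is a $\PP$-divisible group, as happens for elliptic curves and for $\G_m$. Both recipes then apply. Davies extends tempered cohomology to nonaffine stacks and proves the following two statements \cite[Ths.A \& B]{davies}. The functors in them are recalled in \S\ref{sec:functors}.

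\begin{theoremalph}\label{thm:geo}
The map $\FF[\PP^\infty]\to\FF$ induces a natural equivalence
\[\Temp_{[\PP^\infty]}\xrightarrow{\simeq}\Ell\colon \int_{\Stk}\Pregeo\to\int_{\Stk}\Fun^L(\OS,\Shv(-)).\]
\end{theoremalph}

\begin{theoremalph}\label{thm:alg}
The same map induces an equivalence of algebras $\OO_{\Ell}\xrightarrow{\simeq}\OO_{\Temp_{[\PP^\infty]}}$, natural as an equivalence between functors\footnote{The outer $\op$ only records that functions are contravariant in $\FF$. It is suppressed in \cite{davies}.}
\[\int_{\Stk}\Pregeo\to\int_{\Stk}\Fun^R(\OS^\op,\CAlg(\QCoh(-)))^\op.\]
\end{theoremalph}

Our proof of both theorems is a single formula. Put $K=\Q/\Z[1]$ and $L=\Z[2]$. Let $N=\FF(U)$ be the $\Z$-module of sections of $\FF$ over some $U$, let $tN$ be its torsion part, and let $T$ be the classifying space of a finite abelian group. The comparison is
\[\Temp^{T}(U)\longrightarrow\Map_{K/}(K^T,tN)\longrightarrow\Map_{K/}(K^T,N)\longleftarrow\Map_{L/}(L^T,N)=\Ell^{T}(U).\]
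The first map comes from the Yoneda lemma, the second from $tN\to N$, and the third from the Bockstein $K\to L$. All three are natural by construction, so their invertibility can be checked for one $T=\B H$ at a time. There every term is $\Map(H^\vee,N)$.

\subsection*{Relation to earlier work}

The statements and their framework are due to Davies, as is the reduction to finite abelian groups by Kan extension. His proof is the only one known to us. It makes the torsion functor and its counit natural in left exact functors, reconciles two definitions of homomorphism sheaves on affine charts, and compares these sheaves through their $n$-torsion. It then identifies each theory with such a sheaf. The zigzag replaces all of these steps. It also makes explicit the compatibility with unpointed maps and homotopies, which the expression $\HOM(H^\vee,-)$ leaves implicit.

The formula $\Map_{L/}(L^T,N)$ is the categorified Pontryagin duality of Gepner--Meier \cite[\S3]{gm}, who follow Lurie's survey \cite{survey}. The correspondence between preorientations and functors on classifying spaces is Lurie's \cite[Th.3.5.5]{ec3}, and we claim no novelty for using the torsion analogue $K^T$ in this context. That correspondence is part of the definition of tempered cohomology. It follows from the first map of the zigzag, so we include a proof (Corollary~\ref{cor:lurie}). Linskens--Meier--Neugebauer prove a version of it for their more general pal-objects and all compact abelian Lie groups \cite[Th.1.3.6 \& Pr.1.4.16]{lmn}. Tempered cohomology is developed further in \cite{bdl}; we have not compared our argument with that article and use nothing from it.

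We do not revisit the application of the comparison to dualisability \cite[Th.C]{davies}.

\subsection*{Outline}

In \S\ref{sec:torsion}, we compute $K^T$ and $L^T$. In \S\ref{sec:comparison}, we construct the zigzag and show that it consists of equivalences. These two sections contain the whole argument and involve no geometry. In \S\ref{sec:functors}, we recall the definitions of the two theories, and in \S\ref{sec:proofs} we deduce Theorems~\ref{thm:geo} and~\ref{thm:alg}.

\subsection*{Notation}

Categories are $\infty$-categories, and $\int_{\Stk}$ denotes Cartesian unstraightening. The superscripts in $\Fun^L$ and $\Fun^R$ indicate functors preserving colimits and limits, respectively.
\begin{itemize}
\item $\Spc$ is the category of spaces. Its full subcategories $\Glo_\ab\subseteq\Glo$ consist of the classifying spaces of finite abelian groups and of all finite groups. The category of orbispaces is $\OS=\Fun(\Glo^\op,\Spc)$.
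\item $\Ab_\fin$ is the category of finite abelian groups, and $M^\vee=\Hom(M,\Q/\Z)$.
\item $\D$ is the category of connective $\Z$-modules, or equivalently of abelian group objects in spaces \cite[Ex.1.2.9]{ec1}. Its full subcategory $\D^\tors$ consists of those $N$ with $N\otimes\Q=0$.
\item As in \cite{davies}, $\Stk$ consists of qcqs Noetherian nonconnective spectral Deligne--Mumford stacks and morphisms almost of finite presentation. The big \'etale site $\Site(\s)$ consists of the stacks almost of finite presentation over $\tau_{\geq0}\s$, and $\Shv(\s)$ is its category of sheaves \cite[Dfs.5.1 \& 5.3]{gm}.
\end{itemize}

\section{Torsion objects and preorientations}\label{sec:torsion}

A \emph{torsion object} of a category $\C$ with finite limits is a functor $\Ab_\fin^\op\to\C$ that preserves finite products and takes short exact sequences to fibre sequences \cite[Df.6.4.2]{ec1}. These form a category $\Tors(\C)$. We use one standard fact about them: the functor
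\[y\colon\D\to\Tors(\Spc),\qquad yN=\Map_\D(-,N),\]
restricts to an equivalence $\D^\tors\simeq\Tors(\Spc)$; see \cite[Ex.6.4.11]{ec1} or \cite[Ex.3.5.10]{ec3}.

The inclusion $\D^\tors\subseteq\D$ has the right adjoint $tN=\tau_{\geq0}\fib(N\to N\otimes\Q)$, with counit $\varepsilon\colon tN\to N$. Finite groups lie in $\D^\tors$, so $y(\varepsilon)$ is an equivalence. Thus $tN$ is the module corresponding to the torsion object $N[\PP^\infty]=yN$. For $L=\Z[2]=B\T$ we get $tL=\Q/\Z[1]=K$, and the counit is the Bockstein $\beta\colon K\to L$.

\begin{mydef}
A \emph{preoriented module} is an object of $\D_{L/}$, and a \emph{preoriented torsion module} is an object of $\D^\tors_{K/}$. Since $tL=K$, we have a functor
\[t\colon\D_{L/}\to\D^\tors_{K/}.\]
If objects under $L$ are regarded as objects under $K$ through $\beta$, then $\varepsilon\colon tN\to N$ is a natural map in $\D_{K/}$.
\end{mydef}

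For $C\in\D$ and a space $T$, write $C^T=\tau_{\geq0}C^*(T;C)$ for the cotensor in $\D$. The map $T\to *$ makes it an object of $\D_{C/}$, functorially in $T$. Define
\[b\colon\Ab_\fin^\op\to\Glo_\ab,\qquad bM=\Map_\D(M,K).\]
As $\Q/\Z$ is injective, $bM$ is connected with fundamental group $M^\vee$. So $b$ is the usual functor $M\mapsto\B M^\vee$, and it is essentially surjective. The universal property of the cotensor gives an equivalence
\begin{equation}\label{eq:cotensor}
\Map_\D(M,K^T)\simeq\Map_\Spc(T,bM),
\end{equation}
natural in $M$ and $T$. For $T=bM$, let $\iota\colon M\to K^T$ be the map corresponding to $\id_T$. It is the unit of an adjunction, hence natural in $M$. We also write $\iota$ for its composite with $\beta^T\colon K^T\to L^T$.

\begin{lemma}\label{lem:duality}
Let $M$ be a finite abelian group and $T=bM$. The structure maps and $\iota$ give equivalences
\[K\oplus M\xrightarrow{\simeq}K^T\qquad\text{and}\qquad L\oplus M\xrightarrow{\simeq}L^T.\]
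\end{lemma}

\begin{proof}
For $i\geq0$ we have $\pi_iK^T=H^{1-i}(T;\Q/\Z)$. As $T$ is connected, the first map is an isomorphism on $\pi_i$ for $i\geq1$. On $\pi_0$, it sends $m\in M$ to the class of evaluation at $m$, which acts on fundamental groups by $\chi\mapsto\chi(m)$. This is the isomorphism $M\to M^{\vee\vee}=H^1(T;\Q/\Z)$ of Pontryagin duality.

Likewise $\pi_iL^T=H^{2-i}(T;\Z)$. As $T$ is connected and $H^1(T;\Z)=0$, the second map is an isomorphism on $\pi_i$ for $i\geq1$. On $\pi_0$, it is the previous isomorphism followed by the Bockstein $H^1(T;\Q/\Z)\to H^2(T;\Z)$. The latter is bijective because $T$ is rationally acyclic.
\end{proof}

\section{Comparison of mapping spaces}\label{sec:comparison}

We now pass from preoriented modules to functors on $\Glo_\ab$, and back.

\begin{mydef}
For $C=K$ or $C=L$, define
\[\Phi_C\colon\D_{C/}\to\Fun(\Glo_\ab,\Spc),\qquad\Phi_C(N)(T)=\Map_{C/}(C^T,N).\]
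\end{mydef}

By Lemma~\ref{lem:duality}, restriction along $\iota$ is an equivalence
\begin{equation}\label{eq:value}
\iota^*\colon\Phi_C(N)(bM)\xrightarrow{\simeq}\Map_\D(M,N),
\end{equation}
natural in $M$ and $N$.

\begin{mydef}\label{def:R}
Let $\Lift\subseteq\Fun(\Glo_\ab,\Spc)$ be the full subcategory of those $X$ for which $X\circ b$ is a torsion object. It contains the functors $h^T=\Map(T,-)$, since $h^T\circ b\simeq y(K^T)$ by \eqref{eq:cotensor}. Every $X\in\Lift$ has $X(*)=X(b0)\simeq *$, so $h^*$ is initial in $\Lift$ by the Yoneda lemma. Restriction along $b$ therefore defines a functor
\[R\colon\Lift\simeq\Lift_{h^*/}\longrightarrow\Tors(\Spc)_{yK/}\simeq\D^\tors_{K/}.\]
\end{mydef}

Concretely, $RX$ is the torsion module with $\Map_\D(M,RX)\simeq X(bM)$. Its preorientation is given by the maps
\begin{equation}\label{eq:assembly}
\Map_\D(M,K)=\Map(*,bM)\longrightarrow\Map(X(*),X(bM))\simeq X(bM).
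\end{equation}
The module $K^T$ is torsion by Lemma~\ref{lem:duality}. So \eqref{eq:cotensor} says that $R(h^T)\simeq K^T$ in $\D^\tors_{K/}$, naturally in $T$.

\begin{prop}\label{prop:key}
The following maps are equivalences, natural in $T\in\Glo_\ab$, $X\in\Lift$ and $N\in\D_{L/}$.
\begin{enumerate}
\item The map $X(T)\simeq\Map_{\Lift}(h^T,X)\xrightarrow{R}\Map_{K/}(K^T,RX)=\Phi_K(RX)(T)$.
\item The maps $\Phi_K(tN)(T)\xrightarrow{\varepsilon_*}\Phi_K(N)(T)\xleftarrow{\beta^*}\Phi_L(N)(T)$, where $\beta^*$ regards a map under $L$ as a map under $K$ and precomposes it with $\beta^T\colon K^T\to L^T$.
\end{enumerate}
\end{prop}

\begin{proof}
The maps are natural by construction. To see that they are equivalences, we may fix $T=bM$.

For (1), compose with the equivalence $\iota^*\colon\Phi_K(RX)(T)\to\Map_\D(M,RX)\simeq X(T)$. The composite sends a transformation $\varphi\colon h^T\to X$ to $R\varphi\circ\iota$. By the definition of $R$, postcomposition with $R\varphi$ is the component $\varphi_{bM}\colon h^T(bM)\to X(bM)$, and $\iota$ is the point $\id_T$ of $h^T(bM)$. The composite is therefore evaluation at $\id_T$, which is an equivalence by the Yoneda lemma.

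For (2), we have the commutative diagram
\[\begin{tikzcd}
\Phi_K(tN)(T)\ar[r,"\varepsilon_*"]\ar[d,"\iota^*"'] & \Phi_K(N)(T)\ar[d,"\iota^*"'] & \Phi_L(N)(T)\ar[l,"\beta^*"']\ar[d,"\iota^*"]\\
\Map_\D(M,tN)\ar[r,"\varepsilon_*"] & \Map_\D(M,N) & \Map_\D(M,N).\ar[l,equal]
\end{tikzcd}\]
The vertical maps are equivalences by \eqref{eq:value}. The lower $\varepsilon_*$ is an equivalence because $M$ is torsion.
\end{proof}

Part (1) also recovers the correspondence on which tempered cohomology is built.

\begin{cor}[cf.\ {\cite[Th.3.5.5]{ec3}}]\label{cor:lurie}
The functor $R\colon\Lift\to\D^\tors_{K/}$ is an equivalence.
\end{cor}

\begin{proof}
By \eqref{eq:value}, $\Phi_K$ restricts to a functor $\D^\tors_{K/}\to\Lift$, and $R\Phi_K$ commutes with the forgetful functor to $\D^\tors$. By the Yoneda lemma, $R\Phi_K$ is thus given by precomposing preorientations with some $u\colon K\to K$. Proposition~\ref{prop:key}(1) gives $\Phi_KR\simeq\id$, so $R\Phi_K$ fixes the initial object $R(h^*)=(K,\id_K)$. Hence $u$ is invertible. Now both $R\Phi_K$ and $\Phi_KR$ are equivalences, and so $R$ is one.
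\end{proof}

\section{Functoriality of the two theories}\label{sec:functors}

This section unwinds the definitions of \cite[\S\S2, 4 \& 5]{davies}, in order to see that on $\Glo_\ab$ they are all computed one section at a time.

For a stack $\s$ and a category $\C$, put $\Psh(\s;\C)=\Fun(\Site(\s)^\op,\C)$. Base change along $\s'\to\s$ is precomposition with the forgetful functor $\Site(\s')\to\Site(\s)$, for sheaves as well as presheaves. Precomposition commutes with postcomposition, so postcomposition defines a functor
\begin{equation}\label{eq:post}
\Fun(\C,\C')\longrightarrow\Fun_{/\Stk}\Bigl(\int_{\Stk}\Psh(-;\C),\int_{\Stk}\Psh(-;\C')\Bigr).
\end{equation}
The site $\Site(\s)$ has a terminal object. An object of $\Psh(\s;\C_{c/})$ is therefore a $\C$-valued presheaf together with a map from $c$ to its global sections.

\begin{mydef}[Equivariant elliptic cohomology]\label{def:ell}
A \emph{preoriented abelian sheaf} is an abelian group object $\FF$ of $\Shv(\s)$ with a map from $L$ to its global sections. These form a full subcategory $\PreAb(\s)\subseteq\Psh(\s;\D_{L/})$. For $T\in\Glo_\ab$, the sheaf $\Ell_{\FF/\s}^T$ is the internal mapping object from the constant preoriented sheaf on $\widehat T$ to $\FF$ \cite[Con.3.13]{gm}. That is,
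\[\Ell^T_{\FF/\s}(U)=\Map_{L/}(\widehat T,\FF(U)).\]
Here $\widehat T=\Map(T,\B\T)$ is computed in the global orbit category of compact Lie groups.
\end{mydef}

Passing to underlying homotopy types gives a natural map $\widehat T\to L^T$ under $L$. For $T=\B H$ we have $\widehat T\simeq B\T\times\Hom(H,\T)$ by \cite[Con.3.8]{gm}. The map is an isomorphism on positive homotopy groups, which come from $L$ on both sides. On $\pi_0$ it is the isomorphism $c_1\colon\Hom(H,\T)\to H^2(\B H;\Z)$. Thus $\widehat T\simeq L^T$, and
\begin{equation}\label{eq:ell}
\Ell|_{\Glo_\ab}\text{ is postcomposition with }\Phi_L.
\end{equation}

Let $\Flat(\s)$ be the category of stacks finite flat over $\s$. Flat algebras over an $\E_\infty$-ring and over its connective cover form equivalent categories \cite[Pr.7.2.2.24]{ha}. So connective covers and the Yoneda embedding make $\Flat(\s)$ a full subcategory of $\Shv(\s)$, compatibly with base change.

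\begin{mydef}[$\PP$-divisible groups]\label{def:bt}
A \emph{$\PP$-divisible group} over $\s$ is a torsion object $M\mapsto\G[M]$ of $\Shv(\s)$ that takes values in $\Flat(\s)$ and sends injections to finite flat surjections. Through $y$, we view it as a presheaf with values in $\D^\tors$. A \emph{preorientation} is a map from $K$ to its global sections. This gives a full subcategory $\PreBT(\s)\subseteq\Psh(\s;\D^\tors_{K/})$.

The category $\Pregeo(\s)\subseteq\PreAb(\s)$ consists of those $\FF$ for which $\FF[\PP^\infty]=t\circ\FF$ lies in $\PreBT(\s)$. The functor $[\PP^\infty]\colon\Pregeo\to\PreBT$ is postcomposition with $t$, and the map $\FF[\PP^\infty]\to\FF$ is $\varepsilon$.\footnote{One may sheafify $t\circ\FF$ as a presheaf of abelian group objects, as in \cite{davies}. This does not change its torsion object. Indeed, $\Map_\D(M,-)$ is a finite limit of underlying spaces and so commutes with sheafification, and $\Map_\D(M,t\FF(-))\simeq\Map_\D(M,\FF(-))$ is already a sheaf.}
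\end{mydef}

For affine $\s$, this is Lurie's definition in the form of \cite[Pr.6.5.5]{ec1} and \cite[Df.2.6.8]{ec3}. Finite flat stacks and maps between them satisfy \'etale descent, and the remaining conditions are local. So in general $\PreBT(\s)$ is the limit over affine \'etale charts used in \cite{davies}.

\begin{mydef}[Tempered cohomology]\label{def:temp}
Let $\G$ be a $\PP$-divisible group over $\Spec\A$. Lurie's theorem \cite[Th.3.5.5]{ec3} identifies the preorientations of $\G$ with the functors $X\colon\Glo_\ab\to\Flat(\Spec\A)$ equipped with an equivalence $X\circ b\simeq\G$. The preorientation belonging to $X$ consists of the maps \eqref{eq:assembly} on global sections,
\[bM\longrightarrow\Map_{\CAlg_\A}(\OO_{\G[M]},\A),\]
which are adjoint to the Atiyah--Segal comparison maps. The \emph{tempered cohomology} of a preoriented $\G$ is the corresponding functor $X(T)=\Spec\A_\G^T$ \cite[Con.4.0.3]{ec3}. Over a general stack, $\Temp_{\G/\s}|_{\Glo_\ab}$ is obtained by gluing these functors over affine \'etale charts.
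\end{mydef}

In our notation, Lurie's correspondence is postcomposition with $R$. Indeed, since $b$ is essentially surjective, the preimage of $\PreBT(\s)$ in $\Psh(\s;\Lift)$ consists precisely of the functors $X\colon\Glo_\ab\to\Flat(\s)$ for which $X\circ b$ is $\PP$-divisible. By Corollary~\ref{cor:lurie}, $R$ maps this preimage equivalently onto $\PreBT(\s)$. It does so naturally in $\s$, so the inverses over the charts glue to the inverse over $\s$. Thus
\begin{equation}\label{eq:temp}
\Temp|_{\Glo_\ab}\text{ is postcomposition with }R^{-1}.
\end{equation}

\begin{remark}
Conventions such as the sign in Lurie's correspondence do not affect the resulting theory. By the Yoneda lemma, any other equivalence $\Lift\simeq\D^\tors_{K/}$ over $\D^\tors$ differs from $R$ by an automorphism $u\in\widehat{\Z}^\times$ of $K$. Torsion modules are naturally $\widehat{\Z}$-modules, so multiplication by $u$ is a natural equivalence $(N,e)\simeq(N,eu)$ in $\D^\tors_{K/}$.
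\end{remark}

It remains to recall the extension to orbispaces. Let $\C\colon\Stk^\op\to\Cat$ have cocomplete values, and identify $\Fun^L(\OS,\C(\s))$ with $\Fun(\Glo,\C(\s))$. A map of Cartesian fibrations that preserves Cartesian edges and has fibrewise left adjoints has a left adjoint over the base \cite[Pr.7.3.2.6]{ha}. Applied to restriction along $\Glo_\ab\subseteq\Glo$, this shows that left Kan extension is a functor
\[\Lan\colon\int_{\Stk}\Fun(\Glo_\ab,\C(-))\to\int_{\Stk}\Fun^L(\OS,\C(-)).\]

\begin{mydef}\label{def:extend}
The functors $\Ell$ and $\Temp$ are obtained from \eqref{eq:ell} and \eqref{eq:temp} by applying $\Lan$ with $\C=\Shv$. We set $\Temp_{[\PP^\infty]}=\Temp\circ[\PP^\infty]$.

On $\Pregeo$, both $\Ell|_{\Glo_\ab}$ and $\Temp_{[\PP^\infty]}|_{\Glo_\ab}$ take values in $\Flat(-)$; for the former, this is \eqref{eq:value}. The functors $\OO_\Ell$ and $\OO_{\Temp_{[\PP^\infty]}}$ are obtained from them by applying
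\[\OO\colon\Flat(\s)\to\CAlg(\QCoh(\s))^\op,\qquad(p\colon\mathsf{Y}\to\s)\mapsto p_*\OO_{\mathsf{Y}},\]
which commutes with base change, followed by $\Lan$ with $\C=\CAlg(\QCoh(-))^\op$. This last step is right Kan extension of algebras.
\end{mydef}

\section{Proving the comparison theorems}\label{sec:proofs}

Both theorems follow from their restriction to $\Glo_\ab$.

\begin{prop}\label{prop:special}
The map $\FF[\PP^\infty]\to\FF$ induces a natural equivalence
\[\Temp_{[\PP^\infty]}|_{\Glo_\ab}\xrightarrow{\simeq}\Ell|_{\Glo_\ab}\colon\int_{\Stk}\Pregeo\to\int_{\Stk}\Fun(\Glo_\ab,\Shv(-)).\]
\end{prop}

\begin{proof}
By \eqref{eq:temp} and \eqref{eq:ell}, the two sides are postcomposition with $R^{-1}t$ and with $\Phi_L$. Proposition~\ref{prop:key}, with $X=R^{-1}tN$, gives equivalences
\[R^{-1}(tN)\xrightarrow{\simeq}\Phi_K(tN)\xrightarrow[\simeq]{\varepsilon_*}\Phi_K(N)\xleftarrow[\simeq]{\beta^*}\Phi_L(N)\]
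of functors $\D_{L/}\to\Fun(\Glo_\ab,\Spc)$. Apply \eqref{eq:post} and restrict to $\int_{\Stk}\Pregeo$. Sheaves form a full subcategory of presheaves, so this is the required equivalence. By the proof of Proposition~\ref{prop:key}, its value at $bM$ is the map $\HOM(M,\FF[\PP^\infty])\to\HOM(M,\FF)$ induced by $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
By Definition~\ref{def:extend}, it suffices to apply $\Lan$ to the equivalence of Proposition~\ref{prop:special}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Both functors in Proposition~\ref{prop:special} take values in the full subcategory $\int_{\Stk}\Fun(\Glo_\ab,\Flat(-))$, so the equivalence between them lies there too. Apply $\OO$ and then $\Lan$. As $\OO$ is contravariant on algebras, the result is an equivalence $\OO_\Ell\to\OO_{\Temp_{[\PP^\infty]}}$.
\end{proof}

\end{document}
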